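\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Aharonov-Bohm effect for an arbitrary initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability density of one solution of the Schr\"odinger equation determines all Aharonov-Bohm fluxes modulo $2\pi$, exactly and with their signs. The dimension and the obstacles are arbitrary, and so is the initial state, provided it has slightly more than finite energy. In the absence of forces the density may be observed on any set of positive measure during any time interval $(0,T)$. For smooth states in a plane domain with smooth boundary, any open subset of space-time suffices; if the domain is unbounded we require that the state is not confined to the convex hull of the obstacles. We also give an application to the electric effect.
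\end{abstract}

\section{Introduction}

Let $\Omega$ be a connected open subset of $\R^n$. The main example is the exterior of one or several obstacles. In suitable units, an electron confined to $\Omega$ is governed by
\begin{equation}\label{1.1}
i\partial_tu=(-i\nabla-A(x))^2u+V(x)u,\qquad u|_{\partial\Omega}=0,\qquad u(x,0)=f(x).
\end{equation}
We assume that $A$ is smooth and real and that $\operatorname{curl}A=0$ in $\Omega$. The potential $V$ is real, locally bounded and bounded below. The solution is $u=e^{-itH}f$, where $H$ is the Friedrichs extension from $C_0^\infty(\Omega)$, so no regularity of $\partial\Omega$ is needed. We call $f$ {\it admissible} if it lies in the domain of $|H|^{s/2}$ for some $s>1$. Every compactly supported function of Sobolev class $H^s$, $s>1$, is admissible.

The magnetic flux through a closed contour $\gamma\subset\Omega$ is
\begin{equation}\label{1.2}
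\alpha_\gamma=\int_\gamma A\cdot dx .
\end{equation}
The Aharonov-Bohm (AB) effect [AB] is the dependence of observable quantities, such as the probability density $|u(x,t)|^2$, on the fluxes modulo $2\pi$, although there is no magnetic field in $\Omega$.

Most proofs of the effect use data coming from infinitely many solutions. These may be the scattering amplitude or operator ([AB], [R], [N], [W1], [BW1], [EIO]), the spectrum ([He], [ER]), or the boundary data of all solutions (see the survey [E2]). Ballesteros and Weder [BW2] justified the phase shift predicted in [AB] for fast Gaussian packets.

The work closest to ours is Eskin's paper [E1]. There a solution is built from two high frequency beams, straight or reflected, which enclose some of the obstacles. Where the beams meet, and for small $t$, the density is proportional to $\sin^2(\alpha_\gamma/2)$ up to a small error. This gives the fluxes modulo $2\pi$ up to sign, for specially prepared states, in the plane and outside a toroid.

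Our question is also related to the recovery of a wave function from its density, see Jaming [J]. Pineau, Ramos and Taylor [PRT] proved that in one dimension the density on $\R\times I$ determines the solution up to a constant factor, and that this is false for $n\ge2$. The Runge-Gross argument [RG] recovers a scalar potential from the initial state and the density on the whole space. These results do not concern fluxes or local observations.

We now describe our results. Consider two problems (\ref{1.1}) with the same $V$, potentials $A_1,A_2$, admissible states $f_1,f_2$, operators $H_1,H_2$ and solutions $u_1,u_2$. We say that they {\it agree initially on} an open set $B\subset\Omega$ if
$$A_1=A_2\quad\mbox{and}\quad f_1=f_2\not\equiv0\quad\mbox{on }B.$$
For simply connected $B$ the first equality is only a choice of gauge. The problems are {\it gauge equivalent} if there is $g\in C^\infty(\Omega)$ with $|g|=1$ and
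\begin{equation}\label{1.3}
A_1=A_2-ig^{-1}\nabla g,\qquad f_1=gf_2 .
\end{equation}
In that case $u_1=gu_2$, and all fluxes of $A_1$ and $A_2$ coincide modulo $2\pi$.

\begin{theorem}\label{T1}
Suppose that the two problems agree initially on a ball $B$, and that $V$ is real analytic on a connected open set $\cO$ with $B\subset\cO\subset\Omega$. Let $U\subset\cO$ be any set of positive measure and let $T>0$. Then $|u_1|=|u_2|$ almost everywhere on $U\times(0,T)$ if and only if the problems are gauge equivalent.

If $U\subset B\cap\{f_1\ne0\}$, the analyticity of $V$ is not needed.
\end{theorem}

For $V=0$ one takes $\cO=\Omega$. Thus every state detects every flux, with its sign, at every place and in an arbitrarily short time. For compactly supported $V$, as in [E1], one can take for $\cO$ the unbounded component of $\Omega\setminus\supp V$.

One would like the observation to start at an arbitrary time as well. We prove this in the plane.

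\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a smooth domain with compact nonempty boundary, let $V=0$, and let $f_1,f_2\in C_0^\infty(\Omega)$. Suppose that the problems agree initially on a disk if $\Omega$ is bounded, and on an open half-plane $\Pi\subset\Omega$ if $\Omega$ is unbounded. If $|u_1|=|u_2|$ on some nonempty open set $W\subset\Omega\times(0,\infty)$, then the problems are gauge equivalent.
\end{theorem}

A half-plane in $\Omega$ that meets the support of the state exists unless this support lies in the convex hull of the obstacles. For one convex obstacle it always exists.

Both proofs use the following unique continuation property of densities, in which $f_1$ and $f_2$ are unrelated.

\begin{theorem}\label{T3}
Let $V$ be real analytic on a connected open set $\cO\subset\Omega$, let $U\subset\cO$ have positive measure, and let $I$ be an open interval. If $|u_1|=|u_2|$ almost everywhere on $U\times I$, then the same is true on $\cO\times I$.
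\end{theorem}

In \S2 we collect some facts about complex time. Theorems \ref{T1} and \ref{T3} are proved in \S3, and Theorem \ref{T2} in \S4. In \S5 we treat the electric effect.

These are uniqueness theorems, and unlike [E1] they give no formula for the interference pattern. We have not proved Theorem \ref{T2} for $n\ge3$, for $V\ne0$, or for states inside the convex hull of the obstacles in an unbounded domain. Remark 4.2 gives a substitute with $3n+1$ states.

\section{The magnetic AB effect and complex time}

Adding a constant to $V$, we assume that $V\ge0$. Then $u=e^{-itH}f$ is defined for $\Im t\le0$. We write $\C_-=\{\Im t<0\}$. The letters $C,c$ denote positive constants that may change from line to line.

\begin{lemma}\label{L1}
If $f$ is admissible, then for almost every $x$ the function $u(x,\cdot)$ is continuous on $\overline{\C_-}$ and holomorphic in $\C_-$.
\end{lemma}

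\begin{proof}
Let $f^{m}$ be the spectral projection of $f$ to $[m,m+1)$. By the Cauchy-Schwarz inequality $\sum\|f^m\|<\infty$. For $\Im t\le0$ and $|t|\le L$,
$$|e^{-itH}f^m(x)|\le\sum_{l\ge0}\frac{L^l}{l!}\,|(H-m)^lf^m(x)|,$$
and the right side has $L^2$ norm at most $e^L\|f^m\|$. So for almost every $x$ the series $\sum_m e^{-itH}f^m(x)$ of entire functions converges uniformly on compact subsets of $\overline{\C_-}$.
\end{proof}

The next two lemmas use the familiar device of adding a variable (cf.\ [LR], [JL]).

\begin{lemma}\label{L2}
Suppose that $A=0$ and $V$ is analytic near a closed ball $\overline B\subset\Omega$. There is a connected complex neighborhood ${\cal B}$ of $\overline B$ such that, for every Borel function $\psi$ for which the right side below is finite, $\psi(H)f$ extends holomorphically to ${\cal B}$ and
$$\sup_{\cal B}|\psi(H)f|\le C\|f\|\sup_{\lambda\ge0}e^{\sqrt\lambda}|\psi(\lambda)| .$$
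\end{lemma}

\begin{proof}
The function $v=\cosh(y\sqrt H)\psi(H)f$ solves $\partial_y^2v+\Delta v=Vv$ near $\overline B\times(-1,1)$. Its $L^2$ norm is bounded by the right side. Apply the interior analyticity estimates for elliptic equations at $y=0$.
\end{proof}

We shall combine this lemma with the two constants inequality [V]. If $S\subset \overline B$ has positive measure, there are $C$ and $\vartheta\in(0,1)$ such that every $G$ holomorphic in ${\cal B}$ satisfies
\begin{equation}\label{2.1}
\sup_B|G|\le C\big(\sup_S|G|\big)^{\vartheta}\big(\sup_{\cal B}|G|\big)^{1-\vartheta}.
\end{equation}

\begin{lemma}\label{L3}
Suppose that the problems agree initially on a ball $B$, and that $u_1=u_2$ on $S\times\C_-$, where $S\subset B$ has positive measure. Then they are gauge equivalent.
\end{lemma}

\begin{proof}
Put
$$v_j(x,y)=\cosh(y\sqrt{H_j})\,e^{-H_j}f_j=\sum_{m\ge0}\frac{y^{2m}}{(2m)!}(i\partial_t)^mu_j(x,-i).$$
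Then $v_1=v_2$ on $S\times\R$. In a gauge where $A_1=A_2=0$ on $B$, the difference solves $\partial_y^2v+\Delta v=Vv$ in $B\times\R$. A solution of this equation that vanishes on a set of positive measure is zero [FG].

On the universal cover of $\Omega$ write $A_1-A_2=\nabla\varphi$, with $\varphi=0$ on one lift of $B$. The functions $v_1$ and $e^{i\varphi}v_2$ solve the same elliptic equation and coincide on an open set, hence everywhere. Since $v_1,v_2$ are single valued and $v_2\not\equiv0$, the function $g=e^{i\varphi}$ is single valued. Thus $H_1=gH_2g^{-1}$. Setting $y=0$ gives $e^{-H_1}f_1=e^{-H_1}gf_2$, so $f_1=gf_2$.
\end{proof}

\section{The proof of the magnetic AB effect}

\subsection{Observation near the initial state}

We first prove the last assertion of Theorem \ref{T1}. In Proposition 4.1 of [E1], uniqueness near an initial moment is obtained for smooth solutions from a first order equation for the phase. We use the reflection principle in $t$ instead.

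\begin{pro}\label{P1}
Suppose that the problems agree initially on a ball $B$, and that $U\subset B\cap\{f_1\neq0\}$ has positive measure. If $|u_1|=|u_2|$ almost everywhere on $U\times(0,T)$, then the problems are gauge equivalent.
\end{pro}

\begin{proof}
Shrinking $B$ and $U$, we may assume that $\overline B\subset\Omega$ and that $U$ is at distance $d>0$ from $\partial B$. The function $q(x,s)=u_1(x,-is)-u_2(x,-is)$ is bounded in $L^2$, solves the heat equation for $H_1$ in $B$, and vanishes in $B$ at $s=0$.

We derive the usual Gaussian bound. Let $\zeta=\exp(\mu\operatorname{dist}(x,\R^n\setminus B))-1$. Integration by parts gives
$$\frac d{ds}\|\zeta q\|^2\le2\|q\nabla\zeta\|^2\le4\mu^2(\|\zeta q\|^2+C),$$
so $\|\zeta q\|^2\le Ce^{4\mu^2s}$. Taking $\mu=d/4s$ we get $\|q(\cdot,s)\|^2_{L^2(U)}\le Ce^{-d^2/4s}$ for $0<s<1$. Hence, with $c=d^2/8$, the integral $\int_0^1e^{c/s}|q(x,s)|^2ds$ is finite for almost every $x\in U$. Since $\log a\le a$, this implies
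\begin{equation}\label{3.1}
\int_0^\delta\log|q(x,s)|\,ds=-\infty\qquad\mbox{for }0<\delta<1.
\end{equation}

Fix such an $x$ for which Lemma \ref{L1} holds and $|u_1(x,t)|=|u_2(x,t)|$ on $(0,T)$. Since $f_1(x)=f_2(x)\neq0$, the quotient $h(t)=u_1(x,t)/u_2(x,t)$ is continuous and nonzero on a small closed half-disk $|t|\le\delta$, $\Im t\le0$. It has modulus one on $(0,\delta)$. By reflection, $h-1$ extends to a bounded holomorphic function on the half-disk $|t|<\delta$, $\Re t>0$.

The logarithm of the modulus of a nonzero bounded holomorphic function is locally integrable along a straight piece of the boundary. By (\ref{3.1}), this fails for $h-1$ at $t=0$. Therefore $h\equiv1$, and $u_1(x,\cdot)=u_2(x,\cdot)$ in $\C_-$. Now apply Lemma \ref{L3}.
\end{proof}

\subsection{Observation at a distance}

The next proof is modelled on the classical use of Hankel determinants in the continuation of meromorphic functions (Hadamard, Hartogs, Levi). We use block Toeplitz determinants.

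\begin{proof}[Proof of Theorem \ref{T3}]
Let $B$ be a ball with $\overline B\subset\cO$, and suppose that $|u_1|=|u_2|$ on $S\times I$, where $S\subset B$ has positive measure. Since $\cO$ is connected, it suffices to prove equality on $B\times I$. We may assume that $A_1=A_2=0$ near $\overline B$. Put
$$M(x,t)=\begin{pmatrix}u_1&u_2\\ \overline{u_2}&\overline{u_1}\end{pmatrix},\qquad\det M=|u_1|^2-|u_2|^2 .$$

By a {\it Gevrey cutoff} we mean a function $\eta\in C_0^\infty(\R)$ with $0\le\eta\le1$ and $|\eta^{(l)}|\le C^{l+1}l!^{3/2}$. Its Fourier transform is $O(e^{-c|\tau|^{2/3}})$. For each interval $J$ with rational endpoints fix a Gevrey cutoff $\eta_J$, supported in $J$ and equal to one on the middle third of $J$. The $m$-th Fourier coefficient on $J$ of $\eta_Ju_j(x,\cdot)$ equals $\psi(H_j)f_j$, where
$$|\psi(\lambda)|\le C\exp\big(-c\,\big|\lambda+2\pi m/|J|\big|^{2/3}\big).$$
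By Lemma \ref{L2} it agrees almost everywhere with a holomorphic function on ${\cal B}$, bounded by $Ce^{C\sqrt{|m|}}$. Taking ${\cal B}$ symmetric under conjugation, we have the same for $\overline{u_j}$. We discard a null set of points $x$, so that these countably many identities and Lemma \ref{L1} hold at all remaining points.

Suppose that $M_0=M(x_0,t_0)$ is invertible for some remaining $x_0\in B$ and some $t_0\in I$. Choose $J\subset I$ around $t_0$ so that $\|M_0^{-1}M(x_0,t)-1\|\le\frac12$ on $J$, and put
$${\cal M}(x,t)=1+\eta_J(t)\big(M_0^{-1}M(x,t)-1\big).$$
Let $\Pi_N$ be the orthogonal projection of $L^2(J;\C^2)$ onto the trigonometric polynomials of degree at most $N$. Let $T_N(x)$ be the operator $\Pi_N{\cal M}(x,\cdot)$ on this space, whose dimension is $4N+2$. Since $\|T_N(x_0)-1\|\le\frac12$,
\begin{equation}\label{3.2}
|\det T_N(x_0)|\ge2^{-4N-2}.
\end{equation}
The entries of $T_N$ extend holomorphically to ${\cal B}$ and are $O(e^{C\sqrt N})$ there. Hence
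\begin{equation}\label{3.3}
\sup_{\cal B}|\det T_N|\le Ce^{CN^{3/2}} .
\end{equation}

Now let $x\in S$. There are a rational interval $J'$ in the middle third of $J$ and a function $h$, holomorphic near $\overline{J'}$, such that $|h|=1$ and $u_1=hu_2$ on $J'$. Indeed, if $u_2(x,\cdot)$ vanishes on the middle third, take $h=1$. Otherwise take $J'$ near a point where $u_2\neq0$ and continue $u_1/u_2$ by reflection.

By countability there are a set $S'\subset S$ of positive outer measure, one interval $J'$ and one integer $l$ with the following properties. For every $x\in S'$ we have $|u_j|\le l$ on $J$, and $h$ is holomorphic and bounded by $l$ in the $1/l$-neighborhood of $J'$.

Let $\zeta$ be a Gevrey cutoff supported in $J'$ and equal to one on an interval $J''$. Let $e(t)$ be a trigonometric polynomial of period $|J''|$ and degree at most $N|J''|/2|J|$. For $x\in S'$ put
$$w(t)=\zeta(t)e(t)\begin{pmatrix}1\\-h(t)\end{pmatrix}.$$
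Since $|h|=1$, both rows of $M$ annihilate $w$, so ${\cal M}w=0$. We have $\|w\|\ge\|e\|_{L^2(J'')}$. The frequencies of $e$ are at most half of the top frequency kept by $\Pi_N$, and $\zeta$, $\zeta h$ satisfy uniform Gevrey bounds. Hence $\|w-\Pi_Nw\|\le Ce^{-cN^{2/3}}\|w\|$, and for large $N$
$$\|T_N(x)\Pi_Nw\|=\|\Pi_N{\cal M}(w-\Pi_Nw)\|\le Ce^{-cN^{2/3}}\|\Pi_Nw\| .$$
The vectors $\Pi_Nw$ form a space of dimension at least $cN$. So at least $cN$ singular values of $T_N(x)$ are $O(e^{-cN^{2/3}})$, while the others are bounded. Thus
\begin{equation}\label{3.4}
|\det T_N|\le Ce^{-cN^{5/3}}
\end{equation}
on $S'$. By continuity it holds on the closure of $S'$, which has positive measure.

From (\ref{2.1}), (\ref{3.3}) and (\ref{3.4}) we get $|\det T_N(x_0)|\le C\exp(CN^{3/2}-cN^{5/3})$. This contradicts (\ref{3.2}) for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Gauge equivalent problems have the same density. Conversely, equality on $U\times(0,T)$ implies equality on $B\times(0,T)$ by Theorem \ref{T3}, and Proposition \ref{P1} applies.
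\end{proof}

{\bf Remark 3.1.} Let $f_1=f_2=f\in C_0^2(\cO)$, $f\not\equiv0$, and suppose only that $A_1-A_2=\nabla\varphi$ near $\supp f$. This is automatic if $f$ is supported in a simply connected open subset of $\Omega$. Then equality of the densities on $U\times(0,T)$ still implies gauge equivalence. Indeed, the densities agree on $\cO\times(0,T)$ by Theorem \ref{T3}. Cut off $\varphi$ outside a neighborhood of $\supp f$ and differentiate $\int\varphi(|u_1|^2-|u_2|^2)\,dx$ at $t=0$. This gives $\int|f|^2|\nabla\varphi|^2dx=0$, so the problems agree initially on any ball where $f\neq0$.

\medskip
{\bf Remark 3.2.} Some condition at $t=0$ is necessary. Outside a disk, take $A_{1,2}=\pm\beta\nabla\phi$, where $\phi$ is the polar angle, and a radial $f$. Then $u_1=u_2$, while the fluxes are $\pm2\pi\beta$.

Also, $U$ cannot be replaced by a hypersurface. In the same domain let $f$ be even with respect to a line through the center and supported in a small disk on this line. Let $A_1$ vanish near $\supp f$ and let $A_2$ be its mirror image. The fluxes are opposite, and the densities agree on the line.

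\section{The proof for an arbitrary time of observation}

In this section the hypotheses of Theorem \ref{T2} are in force. By Theorem \ref{T1} it suffices to show that $|u_1|=|u_2|$ on $U\times(0,T)$ for some open set $U$ and some $T>0$.

We lift the solutions to the universal cover of $\Omega$ and remove the potentials by gauge transformations. Then $u_1,u_2$ become solutions $q,p$ of $Lv=0$, where $L=i\partial_t+\Delta$. They are smooth for $\Im t\le0$. By interior estimates, each of their derivatives is bounded there as long as $x$ stays at a positive distance from $\partial\Omega$. For $t\in\C_-$ they are real analytic in $\Omega$, smooth up to $\partial\Omega$, and zero on $\partial\Omega$. The quotient $h=q/p$ satisfies
\begin{equation}\label{4.1}
p\,Lh+2\nabla p\cdot\nabla h=0 .
\end{equation}

\subsection{Reduction to solutions analytic in time}

\begin{lemma}\label{L41}
There is a nonempty open set $U\subset\Omega$ for which one of the following holds.

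(a) $|u_1|=|u_2|$ on $U\times\R$.

(b) There is $t_0$ with $U\times\{t_0\}\subset W$ such that $u_1,u_2$ extend holomorphically in $t$ to a disk centered at $t_0$, with bounds uniform in $x\in U$.
\end{lemma}

\begin{proof}
The function $p$ does not vanish identically on $W$, since otherwise it would vanish everywhere. Shrink $W$ to a product $U\times I$ near a point where $p\neq0$. By reflection, $h$ extends holomorphically in $t$ to a disk around $I$, smoothly in $x\in U$.

If $h_t=0$ on some open set, then $h_t\equiv0$ by analyticity, and (a) holds. By (\ref{4.1}) this is the case if $\nabla h\equiv0$ on $U\times I$. Otherwise, since $|h|=1$ on $U\times I$, we can shrink $U$ and the disk so that $\sigma=\nabla h\cdot\nabla h\ne0$. Put
$$X=\nabla h\cdot\nabla+\tfrac12Lh,\qquad Y=h_{x_1}\partial_{x_2}-h_{x_2}\partial_{x_1}.$$
Then $Xp=0$ by (\ref{4.1}). The commutator $[L,X]$ also annihilates $p$. It contains no $\partial_t$, and its principal part is $2\sum h_{x_jx_k}\partial_{x_j}\partial_{x_k}$. Dividing by $X$ we write
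\begin{equation}\label{4.2}
[L,X]=\kappa_2Y^2+\kappa_1Y+\kappa_0+\Lambda X .
\end{equation}
Here $\Lambda$ is a first order operator in $x$, and all coefficients are universal polynomials in $1/\sigma$ and the derivatives of $h$. In particular,
$$\sigma^2\kappa_2=2\operatorname{Hess}h\,(\nabla^\perp h,\nabla^\perp h).$$

Suppose that $\kappa_2\ne0$ somewhere on $U\times I$. Near that point, the equations $Xp=0$ and $[L,X]p=0$ express every $x$-derivative of $p$ as a combination of $p$ and $Yp$, with coefficients holomorphic in $t$. Since $p_t=i\Delta p$, the pair $(p,Yp)$ solves a linear system of ordinary differential equations in $t$ with holomorphic coefficients. Together with $q=hp$, this gives (b). If $\kappa_2\equiv0$ and $\kappa_1\not\equiv0$, the same argument applies to $p$ alone.

It remains to consider the case $\kappa_2=\kappa_1=0$ on $U\times I$. After clearing denominators, these are polynomial identities in the derivatives of $p$ and $q$. They therefore hold for all $x$ and all $t\in\C_-$. We use them near the boundary.

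Choose an arc $\Gamma$ of $\partial\Omega$ with curvature $\varkappa\neq0$. Let $y$ be the arc length and $z$ the distance to $\Gamma$. The metric is $D^2dy^2+dz^2$ with $D=1-\varkappa(y)z$. By Holmgren's theorem, a solution of $Lv=0$ with zero Cauchy data on an open subset of $\Gamma\times\C_-$ vanishes identically. So we may work on an open subset of $\Gamma\times\C_-$ where $p_z\neq0$.

There $h$ is smooth up to $z=0$, and (\ref{4.1}) gives $h_z=0$ at $z=0$. With $\partial'=D^{-1}\partial_y$, the identity $\sigma^2\kappa_2=0$ reads
\begin{equation}\label{4.3}
(\partial'h)^2h_{zz}-2(\partial'h)\,h_z\,\partial_z\partial'h+h_z^2\big(\partial'^2h-\varkappa D^{-1}h_z\big)=0 .
\end{equation}

Assume first that $h_y\equiv0$ at $z=0$, so that $h=h_0(t)+O(z^2)$. The coefficient of $z^3$ in (\ref{4.3}) is $-\varkappa h_{zz}^3$, so $h_{zz}=0$ at $z=0$. The $z$-derivative of (\ref{4.1}) at $z=0$ gives $ih_0'+3h_{zz}=0$. Thus $h_0$ is constant and $q-h_0p$ has zero Cauchy data. Hence $h\equiv h_0$ and (a) holds.

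Otherwise we work near a boundary point where $h_y\ne0$. Then (\ref{4.3}) is a homogeneous linear differential equation in $z$ for $h_z$, so $h_z\equiv0$. Since $\kappa_0p=0$, formula (\ref{4.2}) reduces to $[L,X]=\Lambda X$. Now $X(zp)=0$, and therefore $XL(zp)=0$. We have $L(zp)=p\,(D_z/D+2p_z/p)$, so
$$\partial_y\partial_z(\log D+2\log p)=0 .$$
On the other hand, (\ref{4.1}) gives
$$2\partial_y\log p=-iD^2h_t/h_y-h_{yy}/h_y+\partial_y\log D .$$
Combining the two equations we get $\varkappa'=i\varkappa D^3h_t/h_y$. Here $\varkappa\neq0$, and only $D$ depends on $z$. Hence $h_t=0$ and (a) holds.
\end{proof}

From now on we assume (b). For a solution $u=e^{-itH}f$ and real $\tau$ put
\begin{equation}\label{4.4}
\psi_m(\lambda)=\frac{\lambda^me^{-\lambda}}{m!},\qquad a_m(x,\tau)=\psi_m(H)u(x,\tau).
\end{equation}
Then $u(x,\tau-i+i\zeta)=\sum a_m(x,\tau)\zeta^m$ for $|\zeta|<1$. For each fixed $b$, the supremum and the integral of $e^{b\sqrt\lambda}\psi_m(\lambda)$ over $\lambda>0$ are $O(e^{C\sqrt m})$.

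\begin{lemma}\label{L42}
For $u=u_1,u_2$ and every compact subset of $\Omega$, we have $|a_m(x,t_0)|+|\nabla a_m(x,t_0)|\le Ce^{-cm}$ on that subset. Consequently $u$ and $\nabla u$ are holomorphic in $t$ near $t_0$, uniformly on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
For $x\in U$, (b) shows that the series in $\zeta$ converges in a disk of radius greater than one, with uniform bounds. So $|a_m|\le Ce^{-cm}$ on $U$. In local gauges, Lemma \ref{L2} gives the bound $Ce^{C\sqrt m}$ on complex neighborhoods of balls. Apply (\ref{2.1}) along a chain of balls, and interpolate to estimate the gradient.
\end{proof}

\subsection{The case of a bounded domain}

We use the spectral inequality of Jerison and Lebeau [JL]. If $\Omega$ is smooth and bounded, and $v$ is a combination of Dirichlet eigenfunctions with eigenvalues at most $\lambda$, then
$$\|v\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\|v\|_{L^2(U)}.$$
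It is stated there for $A=0$. It is proved by chaining the local interpolation inequalities of [LR] for the function $H^{-1/2}\sinh(y\sqrt H)v$. These are unaffected by a local gauge transformation, so the inequality holds for our $H$.

Apply it to the spectral part of $a_m(\cdot,t_0)$ below $\lambda=3m$. The remaining part has norm at most $\psi_m(3m)\|f\|\le(3e^{-2})^m\|f\|$. By Lemma \ref{L42} we obtain $\|\psi_m(H)f\|\le Ce^{-cm}$.

Since $\sum(1+\e)^m\psi_m(\lambda)=e^{\e\lambda}$, the state $f$ is in the domain of $e^{\e H}$ for small $\e>0$. By Lemma \ref{L2} it is real analytic in local gauges. This is impossible for a nonzero function of compact support. So (b) does not occur, and Theorem \ref{T2} is proved for bounded $\Omega$.

\subsection{The case of an exterior domain}

Here waves escape to infinity, and the preceding argument does not exclude (b). Instead we show that the solutions are quasi-analytic on all of $(0,t_0)$. By Theorem \ref{T3}, $|p|=|q|$ for all $x$ and all real $t$ near $t_0$.

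Let $\Pi=\{x_2>0\}$, and let the obstacles and the supports of $f_1,f_2$ lie in $\{|x|<R\}$. Normalize the gauges so that $p=q$ at $t=0$ on one lift of $\Pi$. For $r>R$ we use polar coordinates $(r,\phi)$, $\phi\in\R$, with $0<\phi<\pi$ on this lift. Everything said below about $p$ applies to $q$ as well.

\medskip
{\bf Step 1. Complex polar coordinates.}
For some real $\beta$ we have $p(r,\phi+2\pi,t)=e^{2\pi i\beta}p(r,\phi,t)$. Let $H_0$ be the Friedrichs extension of $-\Delta$ on functions with this property, defined for all $r>0$. By Weber's formula [Wa], the kernel of $e^{-itH_0}$ is
\begin{equation}\label{4.5}
\frac{e^{i(r^2+\rho^2)/4t}}{4\pi it}\sum_{\nu\in\beta+\Z}I_{|\nu|}\Big(\frac{r\rho}{2it}\Big)e^{i\nu(\phi-\phi')} .
\end{equation}
Since $|I_\nu(\zeta)|\le|\zeta/2|^\nu e^{|\zeta|}/\Gamma(\nu+1)$, the sum is bounded by $C\exp(C_\phi|r\rho/t|)$, also for complex $r$ and $\phi$. Here and below $C_\phi$ is locally bounded in $\phi\in\C$, and $C$ does not depend on $\phi$.

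Let $\chi(r)$ be smooth, zero near $[0,R]$ and one for $r\ge2R$. With $F=i[H_0,\chi]p$ we have
\begin{equation}\label{4.6}
\chi p(t)=\int_0^te^{-i(t-t')H_0}F(t')\,dt' .
\end{equation}
By Lemma \ref{L42}, $F$ is holomorphic for $|t'-t_0|<2\delta$, with some $\delta<t_0/10$. For $t=t_0$ we may therefore integrate along the broken line with vertices $0$, $t_0-\delta$, $t_0+i\delta$, $t_0$. Put
$$P=e^{-ir^2/4t_0}p(r,\phi,t_0),\qquad Q=e^{-ir^2/4t_0}q(r,\phi,t_0),\qquad w(t')=\frac1{t_0-t'}-\frac1{t_0}.$$
The integrand representing $P$ is bounded by
$$C|t_0-t'|^{-1}\exp\Big(-\tfrac14\Im(r^2w)+C_\phi|r|/|t_0-t'|\Big).$$
On the first two legs $w$ is bounded and $0\le\arg w\le3\pi/4$. On the last leg $\Im(r^2w)\ge|r|^2/(2|t_0-t'|)$ whenever $|\arg r|<\pi/8$. Hence $P$ extends holomorphically to $\phi\in\C$, $|\arg r|<\pi/8$, $|r|>C_\phi$, and
\begin{equation}\label{4.7}
\log|P|\le C|r|^2+C_\phi|r|,\qquad\qquad\log|P|\le C_\phi|r|\quad\mbox{if }\arg r\ge0 .
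\end{equation}

\medskip
{\bf Step 2. Growth for real angles.}
Let $G\not\equiv0$ be holomorphic in a half-plane $\Im r>C$, with $|G|\le Ce^{C\Im r}$. Its {\it type} is the least $b$ such that $|G|=O(e^{b\Im r})$. By the Ahlfors-Heins theorem ([H1], \S16.1),
\begin{equation}\label{4.8}
K^{-1}\log|G(K\varrho)|\to b\Im\varrho\quad\mbox{in }L^1_{loc}(\Im\varrho>0)\quad\mbox{as }K\to\infty .
\end{equation}
Put $E=Q-P$. We claim that, for $\phi$ in some real interval, $P,Q,E$ extend to such a half-plane with such a bound, and there is a number $b_0$ for which
\begin{equation}\label{4.9}
|E|\le Ce^{b_0\Im r},\qquad\mbox{type of }P=\mbox{type of }Q>b_0 .
\end{equation}

Let $\ell>0$ be the maximum of $x_2$ on $\supp f_2$, and let $\omega=(\cos\phi,\sin\phi)$ be close to $(0,1)$. Take a smooth $\eta$ with bounded derivatives, equal to zero on the half-strip $\{y\cdot\omega\le\ell/4,\ |y\cdot\omega^\perp|\le R\}$ and to one outside
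$${\cal S}=\{y\cdot\omega\le\ell/2,\ |y\cdot\omega^\perp|\le R+1\}.$$
Then $\eta p$ and $\eta q$ are single valued functions on $\R^2$ with the same initial value. We have $\partial_t(\eta p)=i\Delta(\eta p)+F_1$, where $F_1$ is supported in ${\cal S}$, and is bounded and holomorphic for $t\in\C_-$. Duhamel's formula at $x=r\omega$ gives $P=P_0+P_1$, where
\begin{gather*}
P_0=\frac1{4\pi it_0}\int e^{-ir\,y\cdot\omega/2t_0}e^{i|y|^2/4t_0}\eta(y)p(y,0)\,dy,\\
P_1=\frac1{4\pi i}\int_{\cal S}e^{i(\xi^2-r^2)/4t_0}\int_0^\infty e^{i\xi^2w/4}F_1(y,t'(w))\frac{dw}{w+1/t_0}\,dy .
\end{gather*}
Here $t'(w)$ is the inverse of $w(t')$, and $\xi^2=(r-y\cdot\omega)^2+(y\cdot\omega^\perp)^2$. For $\Im r>R+2$ we choose the root $\xi$ within distance $R+1$ of $r-y\cdot\omega$, so that $\Im\xi\ge1$.

This formula is valid for large $|r|$ with $\Im r>R+2$ and $\arg r<\pi/8$. To see this, write it at the time $t=t_0-i\e$, integrating from $0$ to $t_0$ and then down to $t$. Both sides are then holomorphic in $r$. Let $\e\to0$. The left side converges by (\ref{4.6}). The right side converges because $|e^{i\xi^2/4(t-t')}|\le e^{-c|\xi|/|t-t'|}$.

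The map $t'(w)$ sends $\C_-$ into $\C_-$. So we may turn the contour of the inner integral to the ray $\arg w=-\arg\xi$. On this ray
$$|e^{i\xi^2w/4}|=e^{-|w||\xi|\Im\xi/4},\qquad|w+1/t_0|\ge\Im\xi/(t_0|\xi|).$$
Thus the inner integral is holomorphic and bounded for $\Im\xi\ge1$. Also $|e^{i(\xi^2-r^2)/4t_0}|=e^{\Im r\;y\cdot\omega/2t_0}$. It follows that $P_1$ is holomorphic for $\Im r>R+2$ and is $O(e^{b_0\Im r})$ with $b_0=\ell/4t_0$. The term $P_0$ is the same for $p$ and $q$, so the bound for $E$ follows.

By the Paley-Wiener theorem, the type of $P_0$ exceeds $b_0$ if the integral of $e^{i|y|^2/4t_0}p(y,0)$ over some line $y\cdot\omega=s$ with $s>\ell/2$ is nonzero. We use the local support theorem for the Radon transform [S]. If a continuous compactly supported function has zero integrals over an open connected family of lines, one of which misses its support, then it vanishes on all these lines. Hence a nonzero integral exists for some $\omega$ near $(0,1)$, and so for an interval of directions. This proves (\ref{4.9}).

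If $E\equiv0$, then $p$ and $q$ have the same Taylor series in $t$ at $t_0$ for large $r$. So $p\equiv q$, and we are done. We assume from now on that $E\not\equiv0$.

\medskip
{\bf Step 3. Growth in the lower sector.}
We show that
\begin{equation}\label{4.10}
\log|P|\le o(|r|^2)\quad\mbox{uniformly for }-\pi/10\le\arg r\le0,\ \ 0\le\phi\le2\pi .
\end{equation}
Write $G^*(r,\phi)=\overline{G(\bar r,\bar\phi)}$. At real points with $t$ near $t_0$ we have $h=q/p=\bar p/\bar q$. The second expression gives $\bar q(-ih_t+\Delta h)+2\nabla\bar q\cdot\nabla h=0$. Together with (\ref{4.1}) this gives, at $t=t_0$,
\begin{equation}\label{4.11}
\Delta h+\nabla h\cdot\nabla\log(PQ^*)=0,\qquad h-1=-E^*/Q^* .
\end{equation}
These identities persist for complex $(r,\phi)$.

We use the following facts ([H2], Chapters 3 and 4, and [K]). A sequence $\varphi_K$ of plurisubharmonic functions on a domain, locally bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a plurisubharmonic function $\varphi$. Along such a subsequence:
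\begin{itemize}
\item the first derivatives converge in $L^1_{loc}$;
\item $\limsup\varphi_K=\varphi$ outside a pluripolar set;
\item $\limsup\max\varphi_K\le\max\varphi$ on each compact set.
\end{itemize}

Put $r=K\varrho$, and let $K\to\infty$ along any sequence such that
$$K^{-2}\log|P(K\varrho,\phi)|\to\Psi(\varrho,\phi)\quad\mbox{in }L^1_{loc}\mbox{ for }|\arg\varrho|<\pi/8,\ \phi\in\C .$$
To prove (\ref{4.10}) it suffices to show that $\Psi\le0$. By (\ref{4.7}), $\Psi\le C|\varrho|^2$, and $\Psi\le0$ for $\arg\varrho>0$. A subharmonic function on $\C$ that is bounded above is constant. So $\Psi$ does not depend on $\phi$.

Let $\Sigma=\{-\pi/8<\arg\varrho<0\}$. By (\ref{4.7}) and (\ref{4.8}), we may assume that $K^{-1}\log|E^*|$ and $K^{-1}\log|Q^*|$ converge in $L^1_{loc}(\Sigma\times\C)$ to plurisubharmonic functions $\Phi_E$ and $\Phi_Q$. Put $\Phi=\Phi_E-\Phi_Q$.

Let $G$ be $E^*$ or $Q^*$, and let $\partial$ be a derivative in $\varrho$ or $\phi$. Then $K^{-1}\partial G/G$ converges in $L^1_{loc}$. Applying the facts above to $K^{-1}\log|\partial G|$, we see that along a subsequence $K^{-2}\partial^2G/G$ is locally bounded in measure. Therefore, in the original variables, $\Delta h/(h-1)$, $\nabla h/(h-1)$ and $\nabla\log Q^*$ are locally bounded in measure. Moreover,
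$$\frac{h_r}{h-1}\to2\partial_\varrho\Phi,\qquad\frac{P_r}{KP}\to2\partial_\varrho\Psi,\qquad\frac{P_\phi}{KrP}\to0$$
in $L^1_{loc}$. Dividing (\ref{4.11}) by $K(h-1)$ and passing to the limit in measure, we obtain
\begin{equation}\label{4.12}
\partial_\varrho\Phi\cdot\partial_\varrho\Psi=0\quad\mbox{almost everywhere in }\Sigma\times\C .
\end{equation}

A pluripolar set meets the line $\phi=\phi_1$ in a polar set for almost every real $\phi_1$. So (\ref{4.8}) and (\ref{4.9}) give a real $\phi_1$ for which
$$\Phi_E(\varrho,\phi_1)=b'|\Im\varrho|,\qquad\Phi_Q(\varrho,\phi_1)=b|\Im\varrho|,\qquad b'<b .$$
Average $\Phi_E$ and $\Phi_Q$ in $\phi$ over the disks $|\phi-\phi_1|<\e$. As $\e\to0$, the averages are subharmonic functions of $\varrho$ that decrease to the values at $\phi_1$. Their derivatives therefore converge in $L^1_{loc}(\Sigma)$. Since $\Psi$ is independent of $\phi$, (\ref{4.12}) yields $(b-b')\partial_\varrho\Psi=0$ almost everywhere in $\Sigma$.

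Thus $\Psi$ is constant in $\Sigma$, and the bound $\Psi\le C|\varrho|^2$ shows that the constant is not positive. This proves (\ref{4.10}). Exchanging $p$ and $q$ gives the same estimate for $Q$.

\medskip
{\bf Step 4. Earlier times.}
In this step $4R\le r\le5R$ and $\phi$ is real. Let $v(t)=e^{-i(t-t_0)H_0}\chi p(t_0)$. The functions $v$ and $v_r$ are bounded for $t\in\R$.

For $t\in\C_-$ near $(0,t_0)$, express $v$ by the kernel (\ref{4.5}). For large $\rho$ the integrand is $P(\rho,\phi')e^{-i\rho^2w(t)/4}$ times a factor $O(e^{C|\rho|})$. By (\ref{4.10}) we can turn the unbounded part of the contour to the ray $\arg\rho=-\pi/10$. Since $w(t)>0$ on $(0,t_0)$, the new integral converges in a complex neighborhood of this interval. Hence $v$ and $v_r$ are analytic in $t\in(0,t_0)$, uniformly in $(r,\phi)$.

Let $\tilde p$ equal $0$ for $t<0$, $\chi p$ for $0\le t\le t_0$, and $v$ for $t>t_0$. Let $\tau$ range over a compact subset of $(0,t_0)$, and put $\zeta=1+i(\tau-t)$. The coefficients (\ref{4.4}) of $p$ are
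$$a_m(x,\tau)=\frac1{2\pi}\int_\R\zeta^{-m-1}p(x,t)\,dt .$$
Outside $(0,t_0)$ we have $|\zeta|\ge1+c$. So replacing $p$ by $\tilde p$ causes an error $O(e^{-cm})$. Denote by a hat the transform $\int e^{i\lambda t}\,\cdot\,dt$, and by a subscript $\nu$ the coefficient of $e^{i\nu\phi}$. Then
\begin{equation}\label{4.13}
a_m=\frac1{2\pi}\sum_{\nu\in\beta+\Z}e^{i\nu\phi}\int_0^\infty\psi_m(\lambda)e^{-i\lambda\tau}\,\widehat{\tilde p}_\nu(r,\lambda)\,d\lambda+O(e^{-cm}).
\end{equation}

Put $k=\sqrt\lambda$, ${\cal H}=H^{(1)}_{|\nu|}(kr)$ and
$${\cal F}_\nu(\lambda)=\int_0^{t_0}\!\!\int_R^{2R}e^{i\lambda t}J_{|\nu|}(k\rho)F_\nu(\rho,t)\,\rho\,d\rho\,dt .$$
By (\ref{4.6}), the Green function of $H_0$ and its spectral resolution give, for $\lambda>0$,
$$\widehat{\tilde p}_\nu=\frac\pi2\,{\cal H}\,{\cal F}_\nu,\qquad\hat v_\nu=\pi J_{|\nu|}(kr)\,{\cal F}_\nu .$$
The Wronskian of $J_{|\nu|}(kr)$ and ${\cal H}$ in $r$ is $2i/\pi r$. Therefore
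\begin{equation}\label{4.14}
\widehat{\tilde p}_\nu=\frac{\pi r}{4i}\,{\cal H}\,\big({\cal H}_r\,\hat v_\nu-{\cal H}\,\partial_r\hat v_\nu\big).
\end{equation}
Poisson's and Hankel's integrals ([Wa], \S3.3 and \S6.12) give, uniformly in $\nu\ge0$,
\begin{gather*}
|J_\nu(z)|\le\frac{(z/2)^\nu}{\Gamma(\nu+1)}\quad(z>0),\\
|H^{(1)}_\nu(z)|\le C\,\Gamma(\nu+1)\Big|\frac2z\Big|^{\nu+1}e^{4|z|}\quad(|\arg z|\le\pi/3).
\end{gather*}

Let $2\le N\le m/4$. The Bessel bounds give $|\widehat{\tilde p}_\nu|\le C2^{-|\nu|}k^{-1}e^{Ck}$. So the terms of (\ref{4.13}) with $|\nu|>N$ contribute $O(2^{-N}e^{C\sqrt m})$.

For $|\nu|\le N$ we use (\ref{4.14}). Each of its two multipliers $\mu(\lambda)$ is holomorphic for $\Re\lambda>0$ and satisfies
$$|\mu(\lambda)|\le N^{CN}(1+|\lambda|^{-N-2})e^{C\sqrt{|\lambda|}}.$$
The corresponding integral in (\ref{4.13}) equals $\int_\R{\cal G}(t)v_\nu(r,t)\,dt$, or the same expression with $\partial_rv_\nu$, where
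$${\cal G}(t)=\frac1{m!}\int_0^\infty\lambda^me^{-\zeta\lambda}\mu(\lambda)\,d\lambda=\zeta^{-m-1}\int_0^\infty\psi_m(\lambda)\mu(\lambda/\zeta)\,d\lambda .$$
This function is holomorphic for $\Im t>-1$. For $\Im t\ge0$ we have $\Re\zeta\ge1$, and
$$|{\cal G}(t)|\le N^{CN}e^{C\sqrt m}|\zeta|^{N+1-m}.$$
Since $v$ is analytic near $\tau$, we can push the contour in $t$ slightly into the upper half-plane there. On the new contour $|\zeta|\ge1+c$. Altogether,
$$|a_m|\le Ce^{C\sqrt m}\big(2^{-N}+N^{CN}e^{-cm}\big).$$
Taking $N=[\e m/\log m]$ with small $\e$, we get $|a_m|\le Ce^{-cm/\log m}$ for large $m$. Consequently, for $l\ge2$,
$$|\partial_t^lp(x,\tau)|\le\sum_mm^l|a_m(x,\tau)|\le(Cl\log l)^l .$$

The same bounds hold for $q$, and by the Leibniz rule for $|q|^2-|p|^2$. By the Denjoy-Carleman theorem ([H1], \S1.3), a function that satisfies them on compact subsets of an interval, and vanishes on a subinterval, is zero. Since $|q|=|p|$ near $t_0$, we conclude that $|q|=|p|$ for $4R<r<5R$ and $0<t<t_0$. Theorem \ref{T2} now follows from Theorem \ref{T1}. \qed

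\medskip
{\bf Remark 4.1.} In the original model of [AB] one has $\Omega=\R^2\setminus\{0\}$ and $V=0$. For $f\in C_0^\infty(\Omega)$, formula (\ref{4.5}) shows that $u$ is analytic in $t>0$. So in this model too, Theorem \ref{T1} holds with any open subset of $\Omega\times(0,\infty)$ in place of $U\times(0,T)$.

\medskip
{\bf Remark 4.2.} Let $n$ and $\Omega$ be arbitrary and $V=0$. Let $A_1=A_2$ on a ball $B$, and let $0\not\equiv f\in C_0^\infty(B)$. Suppose that the densities agree on an open set $W$ for each of the $3n+1$ states
$$f,\qquad x_lf,\qquad(1+x_l)f,\qquad(1+ix_l)f\qquad(1\le l\le n).$$
Then $A_1$ and $A_2$ are gauge equivalent.

Indeed, let $q,p$ and $q_l,p_l$ be the solutions with data $f$ and $x_lf$. Polarization gives $q_l\bar q=p_l\bar p$ on $W$. Hence $q_lp=p_lq$ on $W$, and by analyticity everywhere. Now (\ref{4.1}) holds with both $p$ and $p_l$, so $\nabla h\cdot\nabla(p_l/p)=0$. For small $t$ the $n$ vectors $\nabla(p_l/p)$ are independent near a point where $f\neq0$. Thus $h$ is constant, the constant is one, and Lemma \ref{L3} applies.

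\section{The proof of the electric AB effect}

Let $A=0$ and $V=0$. Suppose that for some time before $t=0$ a wall divides $\Omega$ into two disjoint open sets $\Omega^+$ and $\Omega^-$. During this time, potentials $V^\pm(t)$ independent of $x$ are applied in $\Omega^\pm$, so that there is no electric field in either part. At $t=0$ the potentials have been switched off and the wall is removed. The state is then
$$f=e^{-i\alpha_+}f^++e^{-i\alpha_-}f^-,\qquad\alpha_\pm=\int V^\pm(t)\,dt,$$
where $f^\pm$ vanishes outside $\Omega^\pm$ and is the state that would be there without the potentials.

For a particular gradually moving wall, Theorem 1.2 of [E1] shows that the density depends on $\alpha_+-\alpha_-$. A high velocity version of the effect is proved in [W2]. For a wall that is removed at once we have the following.

\begin{theorem}
Let $f^+$ and $f^-$ be nonzero and admissible. Then for any set $U\subset\Omega$ of positive measure and any $T>0$, the density on $U\times(0,T)$ determines $\alpha_+-\alpha_-$ modulo $2\pi$.
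\end{theorem}

\begin{proof}
Suppose that two values $\alpha_1,\alpha_2$ of $\alpha_+-\alpha_-$ give the same density. Up to constant factors the states are $f_j=f^++e^{i\alpha_j}f^-$. They agree initially on a ball in $\Omega^+$. Theorem \ref{T1} gives (\ref{1.3}) with $A_1=A_2=0$, so $g$ is constant. Restricting to $\Omega^+$ gives $g=1$, and restricting to $\Omega^-$ gives $e^{i\alpha_1}=e^{i\alpha_2}$.
\end{proof}

\end{document}
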